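\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\let\subset\subseteq \let\eps\varepsilon \let\rho\varrho

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\biex}{\textnormal{biex}}
\newcommand{\ex}{\textnormal{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Sharp constants for making dense $H$-free graphs $(\chi(H)-1)$-partite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ have chromatic number $r+1\ge3$, and let $\frac1r\le\alpha<\frac3{3r-1}$.
Allen proved that every large $n$-vertex $H$-free graph with minimum degree
$(1-\alpha)n$ can be made $r$-partite by deleting $C(H)\biex(n,H)$ edges, where
$\biex$ is an extremal function of Zarankiewicz type. He asked for the best
constant.

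We show that if $H$ has colour classes of sizes $t$ and $s$, where $2\le t\le s$,
then it suffices to delete $(\frac12+o(1))(s-t+1)^{1/t}(\alpha n)^{2-1/t}$ edges.
For complete multipartite $H$ whose two smallest parts have $t=2$ or $t=s=3$, the
correct number is $\ex(\lceil\alpha n\rceil,K_{t,s})+O(n^{2-2/t})$, so the best
constant is $\alpha^{2-1/t}$. For all $H$ with $\biex(n,H)=O(n)$, which includes
the case $t=1$, we show that one may take $C=r+2$, and that no smaller constant
serves for all of them.
\end{abstract}

\section{Introduction}

Throughout, $H$ is a fixed graph with chromatic number $r+1\ge3$, and $\sigma(H)$
is the least size of a class in a proper $(r+1)$-colouring of $H$. We write
$K_k(h)$ for the complete $k$-partite graph with parts of size $h$, and
$\Gamma(X)$ for the common neighbourhood of a set $X$. The number of edges inside
$X$ is $e(X)$, the number of adjacent ordered pairs in $X\times Y$ is $e(X,Y)$,
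and $d(v,X)=|\Gamma(v)\cap X|$. Finally, $D(G)$ is the least number of edges whose
deletion makes $G$ $r$-partite.

Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} proved that $D(G)=0$ for every
$n$-vertex $K_{r+1}$-free graph with $\delta(G)>(1-\frac3{3r-1})n$. To describe
what happens for general $H$, we fix $\alpha$ with
$\frac1r\le\alpha<\frac3{3r-1}$ and set
\[m=\lceil\alpha n\rceil,\qquad \lambda=r-\frac1\alpha\in\big[0,\tfrac13\big),
\qquad \kappa=\frac1{1-2\lambda}\in[1,3).\]
Let $f(n,H,\alpha)$ be the maximum of $D(G)$ over the $n$-vertex $H$-free graphs
with $\delta(G)\ge n-m$. Alon and Sudakov~\cite{AlonSud} showed that
$f(n,H,\alpha)\le n^{2-\Omega(1)}$, and Allen~\cite{Allen} found the order of
magnitude. Let $\cF$ consist of the graphs induced by two classes of a proper
$(r+1)$-colouring of $H$, and let $\biex(n,H)=\ex(n,\cF)$. We discard isolated
vertices from the members of $\cF$; this does not affect $\biex(n,H)$ when
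$n\ge v(H)$.

\begin{theorem}[Allen]\label{AllenThm}
There is a constant $C=C(H)$ such that $f(n,H,\alpha)\le C\biex(n,H)$ for every
$\alpha$ as above and all sufficiently large $n$.
\end{theorem}

The constant produced by Allen's proof is at least exponential in $v(H)$. He asked
for the best possible constant, and predicted that it would depend on the minimum
degree. Other work has concerned the degree threshold. \L uczak and
Simonovits~\cite{LucSim} and Illingworth~\cite{Ill} studied the least minimum
degree forcing $D(G)=o(n^2)$, and for $r=2$ Xue~\cite{Xue} obtained a polynomial
saving above that threshold. We know of no earlier result on the best constant,
which is the subject of this paper.

We recall two facts about the Zarankiewicz problem. The theorem of K\H{o}v\'ari,
S\'os and Tur\'an~\cite{KST} says that if $P\subset A\times A'$ contains no
product of a $t$-set and an $s$-set, then
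\begin{equation}\label{eq:KST}
|P|\le(s-1)^{1/t}|A||A'|^{1-1/t}+(t-1)|A'|.
\end{equation}
In particular $\biex(n,H)=O(n^{2-1/\sigma(H)})$. In the next theorem the upper
bound is due to F\"uredi~\cite{Fur1}, and the constructions are due to
Brown~\cite{Brown} and F\"uredi~\cite{Fur2}.

\begin{theorem}\label{FurThm}
For $2\le t\le s$ we have
$\ex(n,K_{t,s})\le(\frac12+o(1))(s-t+1)^{1/t}n^{2-1/t}$, with equality if $t=2$ or
$t=s=3$.
\end{theorem}

Our first result is that this bound, evaluated at $\alpha n$ and with no further
constant factor, also bounds $f$.

\begin{theorem}\label{Main}
Let $2\le t\le s$. If $H$ has a proper $(r+1)$-colouring in which one class has at
most $t$ vertices and another has at most $s$, then
\[f(n,H,\alpha)\le\big(\tfrac12+o(1)\big)(s-t+1)^{1/t}(\alpha n)^{2-1/t}.\]
If $H$ is complete $(r+1)$-partite, its two smallest parts have sizes $t$ and $s$,
and either $t=2$ or $t=s=3$, then
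\[f(n,H,\alpha)=\ex(m,K_{t,s})+O(n^{2-2/t})
=\big(\alpha^{2-1/t}+o(1)\big)\biex(n,H).\]
\end{theorem}

For these graphs this answers Allen's question for every $\alpha$, and confirms
his prediction. For example, $f(n,K_{2,2,2},\alpha)=\ex(m,C_4)+O(n)$ whenever
$\frac12\le\alpha<\frac35$.

Our second result covers, among others, all graphs with $\sigma(H)=1$. Recall that
$\biex(n,H)=O(n)$ if $\cF$ contains a forest. Otherwise, graphs of large girth
show that $\biex(n,H)/n\to\infty$.

\begin{theorem}\label{Linear}
Suppose that $\biex(n,H)=O(n)$, or that $\lambda\Delta(H)<1$. Then
\[f(n,H,\alpha)\le\big(r-1+\kappa+o(1)\big)\biex(n,H).\]
For every $r$ and $\alpha$, no constant smaller than $r-1+\kappa$ is valid for all
such $H$. If $\biex(n,H)=\Theta(n)$, then the constant can be replaced by
$1+\kappa<4$.
\end{theorem}

Thus, over the graphs with $\biex(n,H)=O(n)$, the best constant in
Theorem~\ref{AllenThm} depending only on $r$ is exactly $r+2$. We do not know
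whether this constant is valid for every $H$.

The difficulty in both theorems is that the parts of an optimal partition of $G$
may contain members of $\cF$, provided these have few common neighbours. Allen
deals with this by passing to the common neighbourhood of a copy of
$K_{r-1}(v(H))$, which may lose all but an exponentially small fraction of the
edges. We use the common neighbourhood of a single random $K_{r-1}$. This keeps
each edge with probability at least about $1/\kappa$. It need not be $\cF$-free,
but any given forbidden subgraph is very unlikely to survive, and we show that
this is enough.

We now give the constructions for the lower bounds. In both, Lemma~\ref{Rigid}
below shows that $D(G)$ is the number of edges placed inside the parts.

For the first we need an observation. Suppose that a graph with vertex set $V$,
where $|V|\le n$, satisfies
\begin{equation}\label{eq:crude}
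e(A,A')\le C\big(|A||A'|^{1-1/t}+|A'|\big)\qquad\text{for all }A,A'\subset V,
\end{equation}
as every $K_{t,s}$-free graph does. If $A$ is the set of vertices of degree above
$2Cn^{1-1/t}$, then $e(A,V)\le\frac12e(A,V)+Cn$. So by deleting $O(n)$ edges we
can make the maximum degree $O(n^{1-1/t})$. We call this \emph{trimming} the
graph.

Let $H$ be complete $(r+1)$-partite with smallest parts of sizes $t\le s$. As
in~\cite{Allen}, but with unequal parts, take a complete $r$-partite graph whose
largest part $V_1$ has $m$ vertices, and place a trimmed extremal $K_{t,s}$-free
graph in $V_1$. Each other part meets at most one class of a copy of $H$, so two
classes would have to lie in $V_1$, which is impossible. Hence
\begin{equation}\label{eq:lower}
f(n,H,\alpha)\ge\ex(m,K_{t,s})-O(n).
\end{equation}

For the second construction, let $k\ge2$. Take $k$ triangles $za_ia_i'$ sharing
only the vertex $z$. Add a set $T$ of $rk$ vertices joined to all the $a_i$, and a
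set $T'$ of $rk$ vertices joined to all the $a_i'$. Let $H_k$ be the join of this
graph with $K_{r-2}(rk)$. The colourings which begin
\[\{a_i\}_i,\ \{a_i'\}_i,\ \{z\}\cup T\cup T'\qquad\text{and}\qquad
\{z\},\ \{a_i\}_i\cup T',\ \{a_i'\}_i\cup T\]
show that $\cF$ contains a matching and a star with $k$ edges each. By Vizing's
theorem, $\biex(n,H_k)\le k(k-1)$.

Let $N$ be the largest integer below $\kappa(k-1)$, or $N=k-1$ if $\lambda=0$, and
put $j=N-k+1$. Start from the complete $r$-partite graph on $n$ vertices with
$|V_2|=\dots=|V_r|=m-j$, so that $|V_1|=(1-\lambda+o(1))m$. Put one $K_{k-1,k-1}$
in each of $V_2,\dots,V_r$. In $V_1$ put a $(k-1)$-regular bipartite graph with
sides $P,P'$ of size $N$. Now disconnect each vertex of $V_2$ from $j$ vertices of
$P$ or from $j$ vertices of $P'$, using all choices as equally as possible. Each
vertex of $P\cup P'$ loses $(\frac j{2N}+o(1))m$ neighbours. Either $j=0$ or
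$\frac j{2N}<\lambda$, so the resulting graph $G$ has $\delta(G)\ge n-m$.

Suppose that $H_k\subset G$. No $k$ vertices of a part have a common neighbour in
that part. Each class of $K_{r-2}(rk)$ has $k$ vertices in some part, and so
excludes the rest of $H_k$ from it. The remaining vertices of $H_k$ are therefore
confined to two parts. In the same way $T$ forces all the $a_i$ into one of these,
$T'$ does so for the $a_i'$, and $z$ shares a part with neither set. So one part
contains a matching of $k$ edges which has a common neighbour in every other part.
This part must be $V_1$. But each vertex of $V_2$ has only $k-1$ neighbours in $P$
or in $P'$, a contradiction. Hence, for large $n$,
\[\frac{f(n,H_k,\alpha)}{\biex(n,H_k)}\ge\frac{(r-1)(k-1)^2+N(k-1)}{k(k-1)},\]
and the right-hand side tends to $r-1+\kappa$ as $k\to\infty$.

\section{Partitions and random cliques}

Put $h=v(H)$ and $\gamma=1/(2h^r)$. We start with the standard counting form of a
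theorem of Erd\H{o}s~\cite{Erd}, and with the averaging argument
of~\cite{Allen}. The constants lost in these will not enter our main terms.

\begin{lemma}\label{Count}
Let $k\le r$, let $n$ be large and let $\beta\ge n^{-\gamma}$. If $\mathcal K$ is
a set of at least $\beta n^k$ ordered $k$-cliques in an $n$-vertex graph, then at
least $\frac12\beta^{h^k}n^{kh}$ labelled copies of $K_k(h)$ have all their
transversals in $\mathcal K$.
\end{lemma}

\begin{proof}
Replace each of the $k$ coordinates in turn by $h$ coordinates. By Jensen's
inequality, at each step the density of admissible tuples is at least the $h$th
power of the previous density. We obtain at least
$\beta^{h^k}n^{kh}\ge n^{kh-1/2}$ tuples, of which $O(n^{kh-1})$ repeat a vertex.
\end{proof}

\begin{corollary}\label{Average}
Let $G$ be a large $n$-vertex $H$-free graph and let $\beta\ge n^{-\gamma}$.
Suppose that each of $\Gamma(X_1),\dots,\Gamma(X_N)$ contains at least
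$\beta n^{r-1}$ copies of $K_{r-1}$. Then some set $U$ contains at least
$\frac12\beta^{h^{r-1}}N$ of the $X_i$, and either $|U|<h$ or $G[U]$ is
$\cF$-free.
\end{corollary}

\begin{proof}
By Lemma~\ref{Count} and averaging, one copy $B$ of $K_{r-1}(h)$ lies in this many
of the sets $\Gamma(X_i)$. Take $U=\Gamma(B)$.
\end{proof}

If one of our upper bounds failed, there would be a sequence of counterexamples
with $n\to\infty$. We therefore regard $G$ as a member of a sequence, and pass to
subsequences when convenient. Asymptotic notation refers to this sequence, and is
uniform over vertices and vertex sets.

Let $G$ be $H$-free with $\delta(G)\ge n-m$. Fix a partition $U_1,\dots,U_r$ for
which the graph $J$ of edges inside the parts has $e(J)=D(G)$. Let
\[Z=\{v:d_J(v)>n/\log n\}\qquad\text{and}\qquad V_i=U_i\setminus Z.\]
By Theorem~\ref{AllenThm}, $|Z|\le n^{1-\Omega(1)}$. Each vertex of $V_i$ has at
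most $m$ non-neighbours, counting itself, and $|V_i|-o(n)$ of them lie in $V_i$.
As $n=(r-\lambda+o(1))m$, we may assume that there are constants $x_i\ge0$ with
$\sum_ix_i=\lambda$ such that
\begin{equation}\label{eq:parts}
\begin{gathered}
|V_i|=(1-x_i+o(1))m,\text{ and each vertex of $V_i$ has}\\
\text{at most $(x_i+o(1))m$ non-neighbours outside $V_i$.}
\end{gathered}
\end{equation}
We set
\[\rho_i=\frac{x_i}{1-\lambda+x_i}<\frac13,\qquad
\theta_i=\frac{1-2\rho_i}{1-\rho_i}=1-\frac{x_i}{1-\lambda},\qquad
\theta=\frac{1-2\lambda}{1-\lambda}\le\theta_i.\]

Define a random $(r-1)$-clique $Q_i$ as follows. For each $j\ne i$ in turn, choose
a vertex of $V_j$ uniformly among those adjacent to all vertices already chosen.
By~\eqref{eq:parts} there are at least $(1-\lambda+x_i-o(1))m$ choices at each
step. Let
\[S_i=V_i\cap\Gamma(Q_i).\]
For $v\in V_i$ we define $Q_v$ in the same way, except that the chosen vertices
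must also be adjacent to $v$. Now there are at least $(1-\lambda-o(1))m$ choices
at each step. Both random cliques take any given value with probability
$O(n^{1-r})$.

\begin{lemma}\label{Random}
For each $i$ and all $u,v\in V_i$ the following hold.
\begin{enumerate}
\item[(a)] $\Prob(v\notin S_i)\le\rho_i+o(1)$ and
$\Prob(u\in S_i\mid v\in S_i)\ge\theta_i-o(1)$. Moreover, we always have
$|V_i\setminus S_i|\le(\lambda-x_i+o(1))m$.
\item[(b)] $\Gamma(\{u,v\})$ contains $\Omega(n^{r-1})$ copies of $K_{r-1}$.
\item[(c)] Each copy of a member of $\cF$ in $G[V_i]$ lies in $S_i$ with
probability $O(n^{-\gamma})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third assertions of (a) are union bounds using~\eqref{eq:parts}, and
the second follows from the first. Part (b) holds because
$\Prob(u,v\in S_i)=\Omega(1)$.

For (c), let $F$ be such a copy. Let $\mathcal K$ consist of the $r$-cliques
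$Q\cup\{w\}$, where $Q\subset\Gamma(V(F))$ is a possible value of $Q_i$ and
$w\in V_i\setminus V(F)$. If $|\mathcal K|\ge n^{r-\gamma}$, then
Lemma~\ref{Count} gives a $K_r(h)$ which together with $F$ contains $H$; its part
in $V_i$ supplies the discarded isolated vertices. Hence
$|\mathcal K|<n^{r-\gamma}$. Each $Q$ has $\Omega(n)$ extensions $w$, so there are
$O(n^{r-1-\gamma})$ such cliques $Q$.
\end{proof}

We next deal with $Z$. For $z\in Z$ let
\[w(z)=\sum_{v\in\Gamma(z)\setminus Z}\Prob\big(Q_v\subset\Gamma(z)\big).\]

\begin{lemma}\label{Except}
Each $z\in Z$ has $w(z)\ge(\theta-o(1))d_J(z)$. Furthermore
$\sum_{z\in Z}d_J(z)=O(n)$, so that $|Z|=O(\log n)$. If $\sigma(H)=1$ then $Z$ is
empty.
\end{lemma}

\begin{proof}
Let $m'=(1-\lambda-o(1))m$ be a lower bound for the number of choices at each step
in forming any $Q_v$. Put $b_j=\min\{1,|V_j\setminus\Gamma(z)|/m'\}$, so that
$\sum_jb_j\le m/m'$. For $v\in V_i$ we have
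$\Prob(Q_v\subset\Gamma(z))\ge\prod_{j\ne i}(1-b_j)$. If $X$ counts how many of
$r$ independent events with probabilities $b_1,\dots,b_r$ occur, then
\[\sum_i\prod_{j\ne i}(1-b_j)=r\Prob(X=0)+\Prob(X=1)\ge2-\E X\ge\theta-o(1).\]
The partition is optimal, so $z$ has at least $d_J(z)-|Z|=(1-o(1))d_J(z)$
neighbours in every $V_i$. The first assertion follows.

Consider the $r$-cliques with one vertex in each $V_i$, and let $k_z$ be the
number of them in $\Gamma(z)$. Then
\[k_z=\Omega(n^{r-1}w(z))=\Omega(n^{r-1}d_J(z))=\Omega(n^r/\log n).\]
By Lemma~\ref{Count}, any $\sigma=\sigma(H)$ vertices have fewer than
$n^{r-\gamma}$ of these cliques in their common neighbourhood. In particular
$Z=\emptyset$ if $\sigma=1$.

It remains to show that $\sum_{z\in Z}k_z<\sigma n^r$. Otherwise some
$Z'\subset Z$ of size $O(\log n)$ has $\sum_{z\in Z'}k_z\ge\sigma n^r$. Writing
$d_K=|Z'\cap\Gamma(K)|$ for each of our cliques $K$, we obtain the contradiction
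\[n^r\le\sum_K(d_K-\sigma+1)\le\sum_K\binom{d_K}{\sigma}
\le|Z'|^\sigma n^{r-\gamma}.\qedhere\]
\end{proof}

The last lemma of this section is the one used in our constructions.

\begin{lemma}\label{Rigid}
Let $\delta(G)\ge n-m$, and let $V_1,\dots,V_r$ be any partition of $V(G)$ with
$\Delta(G[V_i])=o(n)$ for each $i$. Then $D(G)=\sum_ie(V_i)$ for large $n$.
\end{lemma}

\begin{proof}
As before, we may assume~\eqref{eq:parts}. Let $U_1,\dots,U_r$ be an optimal
partition, and assume that all the ratios $|U_j\cap V_i|/n$ converge. Each $U_j$
spans $o(n^2)$ edges, so has at most $(1+o(1))m$ vertices. Hence each has at least
$(1-\lambda-o(1))m$ vertices.

If $|U_j\cap V_i|=\Omega(n)$, then $|U_j\setminus V_i|\le(x_i+o(1))m$
by~\eqref{eq:parts}. This cannot happen for two values of $i$, since then
$|U_j|\le(\lambda+o(1))m$. So after relabelling, $|U_i\triangle V_i|=o(n)$ for all
$i$. A vertex of $V_i\cap U_j$ with $j\ne i$ would have $\Omega(n)$ neighbours in
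$U_j$ and $o(n)$ in $U_i$, contrary to optimality. Thus $U_i=V_i$ for all $i$.
\end{proof}

\section{Proof of Theorem~\ref{Main}}

Put $q=s-t+1$ and $\tau=n^{1-1/t}$. We first show that F\"uredi's bound holds,
vertex by vertex, in a random set which is unlikely to contain any given copy of
$K_{t,s}$. The device of fixing $t-2$ vertices comes from the proofs of
Theorem~\ref{FurThm} by F\"uredi~\cite{Fur1} and Nikiforov~\cite{Nik}. We write
$a^+=\max\{a,0\}$.

\begin{lemma}\label{Robust}
Let $F$ be a graph with at most $n$ vertices which satisfies~\eqref{eq:crude} and
has maximum degree $O(\tau)$. Let $S\subset V(F)$ be a random set which contains
each copy of $K_{t,s}$ with probability $O(n^{-\gamma})$. Then
\[\E\sum_{v\in S}\big(d(v,S)-q^{1/t}|S|^{1-1/t}\big)^+=o(n\tau).\]
\end{lemma}

\begin{proof}
Fix $\eps>0$ and let $Y=\{v\in S:d(v,S)>q^{1/t}|S|^{1-1/t}+\eps\tau\}$. Since
degrees are $O(\tau)$, it suffices to show that $\E|Y|=o(n)$. Suppose that
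$\E|Y|=\Omega(n)$. Summing over the $(t-2)$-sets $R$, with
$\Gamma(\emptyset)=V(F)$, we have
\[\sum_R\E\big[\mathbf 1_{R\subset S}|\Gamma(R)\cap Y|\big]=\Omega(n\tau^{t-2}),
\qquad\sum_R\big(|\Gamma(R)|+n^{2/t}\big)=O(n\tau^{t-2}).\]
So we can fix $R$ such that $X=\Gamma(R)$ has size $\Omega(n^{2/t})$ and, for some
constant $\eta>0$,
\begin{equation}\label{eq:event}
\Prob\big(R\subset S\text{ and }|X\cap Y|\ge\eta|X|\big)\ge\eta.
\end{equation}
Note that $n=o(|X|\tau)$.

Let $\omega=\log n$, and let $W$ be the set of vertices with more than
$\omega|X|n^{-1/t}$ neighbours in $X$. Then $R\subset W$ and $|W|=O(n/\omega)$,
so~\eqref{eq:crude} gives $e(X,W)=o(|X|\tau)$. A \emph{star} is a pair $(T,v)$
where $v\notin W$ and $T$ is a $t$-subset of $X\cap\Gamma(v)$. It \emph{survives}
if $R\cup T\cup\{v\}\subset S$, and it is \emph{likely} if it survives with
probability at least $\omega^{-t-1}$. There are at most $\omega^t|X|^t$ stars, so
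the expected number of surviving stars which are not likely is $o(|X|^t)$.

Fix $T$. Any $q+1$ stars on $T$, together with $R$, form a copy of $K_{t,s}$. So
if $\nu$ counts the survivors in a given family of at most
$N=\lceil(q+1)\omega^{t+1}\rceil$ stars on $T$, then
\[\E(\nu-q)^+\le\E\binom{\nu}{q+1}=O(N^{q+1}n^{-\gamma})=o(1).\]
A family of $N$ likely stars would have $\E\nu\ge q+1$. Hence there are fewer than
$N$ likely stars on $T$, and the estimate applies to the family of all of them.
Let $\nu_T$ count all surviving stars on $T$. We have shown that
$\E\sum_T(\nu_T-q)^+=o(|X|^t)$.

By Markov's inequality, there is an outcome in the event of~\eqref{eq:event} for
which $\sum_T(\nu_T-q)^+=o(|X|^t)$. With $Y'=X\cap Y$ we then have
\[\sum_{v\in S\setminus W}\binom{d(v,Y')}{t}\le(q+o(1))\binom{|Y'|}{t}.\]
By convexity, $e(Y',S\setminus W)\le(q+o(1))^{1/t}|Y'||S|^{1-1/t}+tn$. Adding
$e(X,W)$ gives $e(Y',S)\le|Y'|\big(q^{1/t}|S|^{1-1/t}+o(\tau)\big)$, contrary to
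the definition of $Y$.
\end{proof}

For the upper bounds in Theorem~\ref{Main} we may enlarge $H$. So we assume that
$H$ is complete $(r+1)$-partite with smallest parts of sizes $t$ and $s$, and thus
$K_{t,s}\in\cF$. We use the notation of Section~2, and put
\[\Phi=\tfrac12q^{1/t}m^{2-1/t}.\]
Let $A,A'\subset V_i$. By Lemma~\ref{Random}(b) and Corollary~\ref{Average}, a
constant fraction of the adjacent pairs in $A\times A'$ lie in a set which is
$K_{t,s}$-free or has bounded size. So $G[V_i]$ satisfies~\eqref{eq:crude} for
some constant $C$. Let $G_i$ be obtained by trimming $G[V_i]$. By
Lemma~\ref{Except},
\begin{equation}\label{eq:sum}
D(G)=\sum_ie(G_i)+O(n).
\end{equation}

The vertices of a smaller part may miss more edges to the other parts, which
allows that part to contain copies of $K_{t,s}$. We show that this does not
compensate for the loss of vertices.

\begin{lemma}\label{OnePart}
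For each $i$ and each $A\subset V_i$ we have
\begin{equation}\label{eq:deg}
\sum_{v\in A}d_{G_i}(v)\le\frac{4\sqrt{1-x_i}}{2-3x_i}\cdot\frac{|A|}{m}\,\Phi
+o(\Phi).
\end{equation}
Moreover, $e(G_i)\le(1-x_i/6+o(1))\Phi$.
\end{lemma}

\begin{proof}
Write $x=x_i$ and $S=S_i$, and take degrees in $G_i$. Lemma~\ref{Robust} applies
by Lemma~\ref{Random}(c). Since $|S|\le(1+o(1))m$ and $1-1/t\ge1/2$, it provides
random variables $\xi_v\ge0$ with $\sum_v\E\xi_v=o(\Phi)$ such that
\begin{equation}\label{eq:point}
d(v,S)\le\frac{2\Phi}{m}\sqrt{\frac{|S|}{m}}+\xi_v\qquad\text{for all }v\in S.
\end{equation}
Condition on the event $v\in S$, which has probability at least $\frac12$. By
Lemma~\ref{Random}(a),
\[(\theta_i-o(1))d(v)\le\frac{2\Phi}{m}\big(\sqrt{1-x}+o(1)\big)+2\E\xi_v.\]
As $\theta_i\ge1-3x/2$, summing over $v\in A$ gives~\eqref{eq:deg}.

Let $y=|V_i\setminus S|/m$. By Lemma~\ref{Random}(a) we have $y\le(1-x)/3$. Since
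$(1-u)^{3/2}\le1-4u/3$ for $0\le u\le\frac13$, it follows that
\[(1-x-y)^{3/2}\le\sqrt{1-x}\,\big(1-x-\tfrac43y\big).\]
We count the edges inside $S$ by~\eqref{eq:point}, and the other edges
by~\eqref{eq:deg} with $A=V_i\setminus S$. Taking expectations,
\begin{align*}
\frac{e(G_i)}{\Phi}
&\le\sqrt{1-x}\Big(1-x-\frac43\E y+\frac{4\,\E y}{2-3x}\Big)+o(1)\\
&=\sqrt{1-x}\Big(1-x+\frac43\cdot\frac{1+3x}{2-3x}\,\E y\Big)+o(1).
\end{align*}
Lemma~\ref{Random}(a) and $\lambda<\frac13$ also give
\[\E y\le\min\Big\{\frac{3x(1-x)}{2+3x},\ \frac13-x\Big\}+o(1)
\le\frac{x(2-3x)}{1+3x}+o(1),\]
where we use the first term of the minimum if $x\le\frac16$, and the second if
$x\ge\frac16$. Hence $e(G_i)/\Phi\le\sqrt{1-x}\,(1+x/3)+o(1)\le1-x/6+o(1)$.
\end{proof}

We may assume that each ratio $e(G_i)/n$ is either bounded or tends to infinity.
In the second case we call $i$ \emph{rich}. A star in one part can be combined
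with a dense graph in another to form $H$, as in the work of Erd\H{o}s and
Simonovits~\cite{ErdSim} on the octahedron. We use this to show that a rich part
restricts all the others.

\begin{lemma}\label{Rich}
If $j$ is rich and $I\subset[r]\setminus\{j\}$ is non-empty, then
\[\sum_{i\in I}e(G_i)\le x_j\big(2+6\max_{i\in I}x_i\big)\Phi+o(\Phi).\]
\end{lemma}

\begin{proof}
Let $P_0$ be the set of ordered edges of the graphs $G_i$ with $i\in I$, so that
$|P_0|=O(\Phi)$. For $z,u\in V_j$, let $b(z,u)$ count the pairs $(v,v')\in P_0$
for which $zv'$, $uv$ and $uv'$ are all edges of $G$. We claim that some edge $zu$
of $G_j$ has $b(z,u)+b(u,z)=o(\Phi)$.

Given $z,u\in V_j$ and $v,v'\in V_i$, we can build a $K_{r-2}$ in
$\Gamma(\{z,u,v,v'\})$ greedily from the other parts, with at least
$(1-2\lambda-o(1))m$ choices at each step. Put $N=n^{(r-2)h}$. By
Lemma~\ref{Count} there is a constant $\beta>0$ such that this common
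neighbourhood contains at least $\beta N$ labelled copies of $K_{r-2}(h)$. (For
$r=2$ there is one, empty, copy.) Let $M_0=\lceil2h/\beta\rceil$.

Fix a constant $M$, a vertex $z\in V_j$, and a set $U$ of $M$ neighbours of $z$ in
$V_j$. Let $P$ consist of the pairs $(v,v')\in P_0$ such that $v'\in\Gamma(z)$ and
$|U\cap\Gamma(\{v,v'\})|\ge M_0$. For a copy $B$ of $K_{r-2}(h)$ and an $h$-set
$U'\subset U$, say that $(B,U')$ \emph{serves} $(v,v')\in P$ if
\[U'\subset\Gamma(\{v,v'\})\qquad\text{and}\qquad
B\subset\Gamma(\{z,v,v'\}\cup U').\]
Given $(v,v')\in P$, choose $M_0$ vertices $u\in U\cap\Gamma(\{v,v'\})$. They give
at least $M_0\beta N$ pairs $(u,B)$ with $B\subset\Gamma(\{z,u,v,v'\})$. The
copies $B$ which occur fewer than $h$ times account for at most $M_0\beta N/2$ of
these. So $(v,v')$ is served at least $\beta N/2$ times, and some $(B,U')$ serves
at least $\beta|P|/(2M^h)$ pairs.

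These pairs contain no product $A\times A'$ with $|A|=t-1$ and $|A'|=h$. Otherwise
$A\cup\{z\}$, $A'$, $U'$ and the parts of $B$ would form a complete
$(r+1)$-partite graph containing $H$. By~\eqref{eq:KST},
$|P|=O(M^hn^{2-1/(t-1)})=o(\Phi)$. Thus the mean of $b(z,u)$ over $u\in U$ is at
most $M_0|P_0|/M+o(\Phi)$. By averaging, the same holds for any larger set of
neighbours of $z$ in $V_j$.

Since $j$ is rich, $G_j$ has a subgraph whose minimum degree tends to infinity.
Let $(z,u)$ be a uniformly random ordered edge of this subgraph. As $M$ was
arbitrary, $\E b(z,u)=\E b(u,z)=o(\Phi)$, which proves the claim.

Take $zu$ as in the claim. If at most one of the four pairs between $\{z,u\}$ and
an edge $vv'$ is missing from $G$, then $vv'$ is counted by $b(z,u)$ or $b(u,z)$.
Therefore
\[2\sum_{i\in I}e(G_i)\le\sum_{i\in I}\Big(
\sum_{v\in V_i\setminus\Gamma(z)}d_{G_i}(v)
+\sum_{v\in V_i\setminus\Gamma(u)}d_{G_i}(v)\Big)+o(\Phi).\]
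Each of $z$ and $u$ has at most $(x_j+o(1))m$ non-neighbours outside $V_j$. The
lemma now follows from~\eqref{eq:deg}, since $4/(2-3x)\le2+6x$ for
$0\le x\le\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose first that at least two indices are rich. Relabel so that $1$ and $2$ are
rich and $x_1$ is largest among the rich indices. Apply Lemma~\ref{Rich} with
$j=2$ and $I$ the set of the other rich indices, and again with $j=1$ and
$I=\{2\}$. By~\eqref{eq:sum} and $x_1+x_2\le\lambda$,
\begin{equation}\label{eq:case1}
D(G)\le\big(2x_1+2x_2+12x_1x_2+o(1)\big)\Phi
\le\big(2\lambda+3\lambda^2+o(1)\big)\Phi.
\end{equation}
Here $2\lambda+3\lambda^2<1$, because $\lambda<\frac13$.

Otherwise we may assume that $D(G)=e(G_1)+O(n)$. If $x_1\ge\frac2{3(s+t)}$, then
Lemma~\ref{OnePart} gives
\begin{equation}\label{eq:case2}
D(G)\le\Big(1-\frac1{9(s+t)}+o(1)\Big)\Phi.
\end{equation}

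If instead $x_1<\frac2{3(s+t)}$, then $\rho_1<\frac1{s+t}$. So any $s+t$ vertices
of $V_1$ lie in $S_1$ with probability $\Omega(1)$, and $G[V_1]$ is $K_{t,s}$-free
by Lemma~\ref{Random}(c). Every subgraph of $G[V_1]$ therefore has a vertex of
degree $O(\tau)$. In particular the minimum degree of $G$ forces
$|V_1|\le m+O(\tau)$. Removing vertices of least degree until at most $m$ remain,
we find that
\begin{equation}\label{eq:case3}
D(G)\le\ex(m,K_{t,s})+O(\tau^2+n)=\ex(m,K_{t,s})+O(n^{2-2/t}).
\end{equation}

By Theorem~\ref{FurThm}, all three cases give $D(G)\le(1+o(1))\Phi$, which is the
first assertion. If $t=2$ or $t=s=3$, then $\ex(m,K_{t,s})=(1+o(1))\Phi$. So each
of~\eqref{eq:case1} and~\eqref{eq:case2} implies~\eqref{eq:case3}. Together
with~\eqref{eq:lower} and $\biex(n,H)=\ex(n,K_{t,s})$, this gives the second
assertion.
\end{proof}

\section{Proof of Theorem~\ref{Linear}}

We shall compare values of $\biex$ at different orders. Since the members of $\cF$
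may be disconnected, we cannot do this by taking disjoint unions.

\begin{lemma}\label{Limit}
If $\biex(n,H)=O(n)$, then $\biex(n,H)/n$ converges.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $E$ be an extremal $\cF$-free graph on $N$ vertices, where
$N$ is large. Given a set $X$ of $\ell$ vertices, a \emph{piece} is a connected
subgraph of $E-X$ with at most $h$ vertices. Two pieces have the same \emph{type}
if some isomorphism between them preserves the neighbourhood in $X$ of each
vertex. For each type which does not have $h$ vertex-disjoint pieces, take a
maximal family of disjoint pieces of that type. Let $Y$ be the set of all vertices
used. Then $|Y|\le g(\ell)$ for some function $g$ depending only on $h$.

Glue together any number of copies of $E-Y$ along $X$. Suppose that the result
contains some $F\in\cF$. Each component of $F-X$ is a copy of a piece avoiding
$Y$, so its type has $h$ disjoint pieces in $E$. We can therefore choose disjoint
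representatives of the components greedily, and find $F$ in $E$. Thus the glued
graph is $\cF$-free.

To choose $X$, order the vertices by decreasing degree, and put $\ell_0=0$ and
$\ell_{j+1}=\ell_j+g(\ell_j)$. For some $j\le2/\eps$, the vertices in positions
$\ell_j+1,\dots,\ell_{j+1}$ have degree sum at most $\eps e(E)$. If $X$ consists
of the first $\ell_j$ vertices, then $Y$ meets at most $\eps e(E)$ edges. Hence
\[\liminf_{n\to\infty}\frac{\biex(n,H)}n\ge
\frac{(1-\eps)\biex(N,H)-\ell_j^2}{N}.\]
As $\ell_j$ is bounded independently of $N$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Linear}]
Sharpness was shown in Section~1. For the upper bounds we use the notation of
Section~2.

Suppose first that $\biex(n,H)/n\to\infty$ and $\lambda\Delta(H)<1$. A member of
$\cF$ in $G[V_i]$ could be extended greedily to $H$, by placing the discarded
isolated vertices in $V_i$ and the other $r-1$ classes in the other parts. Indeed,
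by~\eqref{eq:parts} there would be at least $(1-\lambda\Delta(H)-o(1))m$ choices
at each step. So every $G[V_i]$ is $\cF$-free. Lemma~\ref{Except} now gives
$D(G)\le r\biex(n,H)+O(n)$, which suffices.

From now on $\biex(n,H)=O(n)$, and we let $c=\lim\biex(n,H)/n$.

Suppose that $c=0$. Then $\cF$ contains a star and a matching, so $\biex(n,H)$ is
bounded. Giving the centre of the star a colour of its own shows that
$\sigma(H)=1$, so $Z=\emptyset$. By Theorem~\ref{AllenThm}, each $G[V_i]$ has
$O(1)$ edges, and hence $O(1)$ copies of members of $\cF$. By
Lemma~\ref{Random}(c), $G[S_i]$ is $\cF$-free with probability $1-o(1)$. Thus
\[(1-2\rho_i-o(1))e(V_i)\le\E e(S_i)\le\biex(n,H)+o(1).\]
The required bound follows, since
\[\sum_i\frac1{1-2\rho_i}=\sum_i\Big(1+\frac{2x_i}{1-\lambda-x_i}\Big)
\le r+\frac{2\lambda}{1-2\lambda}=r-1+\kappa.\]

Finally, suppose that $c>0$. Since $2/\theta=1+\kappa$, it is enough to show that
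$e(J)\le2cn/\theta+o(n)$. Let $W$ be the set of vertices with
$d_J(v)>e^{\sqrt{\log n}}$. Then $Z\subset W$, and Theorem~\ref{AllenThm} gives
$e(J)=O(n)$ and so $|W|=O(ne^{-\sqrt{\log n}})$. We show that at most
$cn/\theta+o(n)$ edges of $J$ avoid $W$, and that the same bound holds for the
edges meeting $W$.

\medskip\noindent\emph{Edges avoiding $W$.}
Let $F\in\cF$ have components $F_1,\dots,F_k$, and let $N_j$ count the copies of
$F_j$ in $G[S_i\setminus W]$. The graph $G[V_i\setminus W]$ has maximum degree
$n^{o(1)}$. It therefore contains at most $n^{k+o(1)}$ tuples of copies of
$F_1,\dots,F_k$, and at most $n^{k-1+o(1)}$ of these fail to be vertex-disjoint.
By Lemma~\ref{Random}(c),
\[\E[N_1\cdots N_k]\le n^{k-\gamma+o(1)}.\]
So with probability $1-o(1)$, some $N_j$ is $o(n)$. As $\cF$ is finite, with
probability $1-o(1)$ we can make $G[S_i\setminus W]$ $\cF$-free by deleting $o(n)$
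edges. In that event every $S'\subset S_i\setminus W$ has $e(S')\le c|S'|+o(n)$.

By discarding vertices of $S_i\setminus W$ at random, we obtain a set $S'$ which
contains each vertex of $V_i\setminus W$ with the same probability
$p=1-\rho_i-o(1)$. It contains each edge with probability at least $2p-1$. Taking
expectations,
\[(2p-1)e(V_i\setminus W)\le cp|V_i|+o(n).\]
Hence $e(V_i\setminus W)\le c|V_i|/\theta+o(n)$, and we sum over $i$.

\medskip\noindent\emph{Edges meeting $W$.}
By Lemma~\ref{Random}(b) and Corollary~\ref{Average}, every $X\subset V_i$ has
$e(X)=O(|X|)$. Let $W'$ be the set of vertices outside $W$ which have more than
$\log n$ neighbours in $W\cap V_i$, where $V_i$ is their own part. Then
$|W'|\log n=O(|W|+|W'|)$, so $|W'|=O(|W|)$. The sets $(W\cup W')\cap V_i$
therefore span $o(n)$ edges. Put $L=V(G)\setminus(W\cup W')$. It remains to count
the edges of $J$ which meet $Z$ or join $L$ to $W\setminus Z$. Let their number be
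$e^*$.

For $v\in L\cap V_i$, put
\[A_v=\Gamma(v)\cap\big(Z\cup(W\cap V_i)\big)\qquad\text{and}\qquad
\mu_v=|A_v\cap\Gamma(Q_v)|.\]
By Lemma~\ref{Except}, $|A_v|=O(\log n)$. By~\eqref{eq:parts}, each vertex of
$A_v\cap V_i$ lies in $\Gamma(Q_v)$ with probability at least $\theta_i-o(1)$.
Each $z\in Z$ contributes at least $w(z)-|W\cup W'|$ to $\sum_{v\in L}\E\mu_v$,
and this is at least $(\theta-o(1))d_J(z)$ by Lemma~\ref{Except}. Consequently
\begin{equation}\label{eq:mu}
(\theta-o(1))e^*\le\sum_{v\in L}\E\mu_v.
\end{equation}

Let $k=\lfloor c\rfloor+1$. We claim that at most $n/\log^2n$ vertices $v\in L$
have $\Prob(\mu_v\ge k)\ge1/\log^2n$. Each such $v$ has a $k$-set
$A_v'\subset A_v$ for which $\Gamma(A_v'\cup\{v\})$ contains
$n^{r-1}/(\log n)^{O(1)}$ copies of $K_{r-1}$. If the claim fails, then by
Corollary~\ref{Average} some $N\ge n/(\log n)^{O(1)}$ of the sets $A_v'\cup\{v\}$
lie in an $\cF$-free induced subgraph. Their union spans at least $kN$ edges and
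has at most $N+|W|=(1+o(1))N$ vertices. This contradicts $k>c$.

Since $\mu_v=O(\log n)$ always, the claim gives
\[\sum_{v\in L}\E\mu_v\le(k-1)n+o(n)\le cn+o(n).\]
By~\eqref{eq:mu} we have $e^*\le cn/\theta+o(n)$, which completes the proof.
\end{proof}

\section{Concluding remarks}

We have shown that the first bound of Theorem~\ref{Main} is sharp only where
Theorem~\ref{FurThm} is known to be sharp. Near the Tur\'an degree the proof gives
more. If $s>(t-1)!$, then $\ex(n,K_{t,s})=\Omega(n^{2-1/t})$ by a theorem of Alon,
R\'onyai and Szab\'o~\cite{ARS}. When $\lambda$ is small enough in terms of $s$
and $t$, the case~\eqref{eq:case2} does not arise and~\eqref{eq:case1}
implies~\eqref{eq:case3}. In that range, the formula
$f(n,H,\alpha)=\ex(m,K_{t,s})+O(n^{2-2/t})$ therefore holds for the corresponding
complete multipartite graphs as well.

The main question left open is whether the bound of Theorem~\ref{Linear}, and
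hence the constant $C=r+2$, holds for every $H$. It would be enough to show that
$\E e(S_i)\le(1+o(1))\biex(n,H)$ when $\cF$ contains no forest.
Lemma~\ref{Random}(c) holds for all $H$, but there may be too many surviving
forbidden subgraphs to destroy one at a time. Lemma~\ref{Robust} overcomes this by
reworking the proof of a sharp upper bound for $\ex(n,\cF)$, and for most families
no such proof is available.

\end{document}
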